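# Reduction of order and the integrable cases of Chazy's third-order equation with arbitrary polynomial nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two point symmetries of Chazy's equation $y'''=Ay^qy''+By^{q-1}y'^2+Fy^{2q}y'+Gy^{3q+1}$ reduce it to an Abel equation. For every positive integer $q$ we determine all coefficients for which this Abel equation has a Liouvillian first integral, and all for which it has a rational one. For $q\ge4$ only two classical cases occur. For $q=1$ the other cases belong to families found by Chazy. For $q=2$ and $q=3$ there are exactly three further equations.

## 1 Introduction

Few nonlinear differential equations can be solved by quadratures, and it is usually harder to prove a list of solvable cases complete than to add to it. In extending Painlevé's programme to the third order, Chazy [2] met the equation

$$y'''=Ay^qy''+By^{q-1}y'^2+Fy^{2q}y'+Gy^{3q+1},\tag{1.1}$$

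in which $q$ is a positive integer. For $q=1$ he listed the equations with single-valued solutions, now called Chazy I–XII. Their integration was completed by Cosgrove [3], and their geometry was described by Guillot [4] and by Guillot and Mendes [5].

Tamizhmani, Krishnakumar and Leach [1] reduced (1.1) to an Abel equation of the second kind and gave seven solvable cases, without a claim of completeness. The reduced equation is equivalent to a Liénard equation with linear damping and cubic force. Integrable equations of that type have been found by the Prelle–Singer and Darboux methods [6, 7]. The strongest classification known to us is that of Demina [8]. It is complete when a certain quadratic, formed from the leading coefficients, has no positive rational root, and it leaves the remaining, resonant, case open. For (1.1) that quadratic has the root $1/(q+1)$, so every positive integer $q$ is resonant.

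Our objective is to settle this case for all $q$ and all complex coefficients. The classification contains three equations which we have not found in the literature:

$$y'''=8y^2y''+3yy'^2-12y^4y',$$
$$y'''=78y^2y''+206yy'^2+22815y^4y',$$
$$y'''=65y^3y''+244y^2y'^2+14196y^6y'.$$

The first is birationally related to a Lotka–Volterra system, and so should be implicit in Moulin Ollagnier's classification of those systems [9].

We work on a weighted projective plane, as in [4, 5]. Rational first integrals are treated with a multisection inequality of the kind in [10, §3], of which we prove the form needed. The other Liouvillian integrals are treated by Hodge theory on a cyclic cover, a method used for transversely affine foliations by Cousin and Pereira [11], together with Galois conjugation of its characters.

## 2 Reduction of the third-order equation and its integrable cases

Put $M=4q+3$ and $N=(q+1)(2q+1)$, so that $M^2=8N+1$. The symmetries $\partial_x$ and $qx\partial_x-y\partial_y$ of (1.1) have the invariants

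$$u=\frac{y'}{y^{q+1}},\qquad v=\frac{y''}{y^{2q+1}}-(q+1)u^2 .$$

With $d\tau=y^q\,dx$ these evolve under the Liénard vector field

$$D=v\,\partial_u-(fv+g)\,\partial_v,\qquad f=Mu-A,\qquad g=Nu^3-\big((q+1)A+B\big)u^2-Fu-G .$$

Its orbits satisfy $v\,dv/du+fv+g=0$. This is the Abel equation of [1], whose variables are $h=-qu$ and $H=v/u$. Once it is solved, $y(x)$ follows by two quadratures.

We call (1.1) *integrable* if $D$ has a Liouvillian first integral. An *invariant curve* is an irreducible polynomial $P(u,v)$ with $DP=KP$ for a polynomial $K$, its *cofactor*. By the theorem of Singer and Christopher [12, 13], integrability is equivalent to the existence of an inverse integrating factor

$$V=e^R\prod_jP_j^{a_j},\qquad DV=-fV,\tag{2.1}$$

where the $P_j$ are invariant curves, $a_j\in\mathbb C$, and $R$ is rational with poles on invariant curves.

An affine change of $u$ replaces $(f,g)$ by $\big(\alpha^{-1}f(\alpha u+\alpha'),\ \alpha^{-3}g(\alpha u+\alpha')\big)$. We call equations related in this way *equivalent*.

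**Theorem.** *Let $q$ be a positive integer. Equation (1.1) is integrable if and only if it is equivalent to one of the following.*

| Case | $q$ | $(A,B,F,G)$ | Condition |
|---|---|---|---|
| 1 | any | $(0,0,F,0)$ | $F$ arbitrary |
| 2 | any | $(3,q,-2,0)$ | |
| 3 | 1 | $(5b,\,2b+24,\,-6b^2,\,0)$ | $b=36\rho^2-1$, with $\rho$ rational of reduced denominator $2,3,4,5$ or $6$ |
| 4 | 1 | $(12,\,6e-12,\,-12e,\,0)$ | $e=4,6,12$ |
| 5 | 1 | $(0,12,72,54)$ or $(0,\gamma,2\gamma+6,\gamma)$ | $\gamma=3(9\pm7\sqrt3)/11$ |
| 6 | 2 | $(8,3,-12,0)$ | |
| 7 | 2 | $(78,206,22815,0)$ | |
| 8 | 3 | $(65,244,14196,0)$ | |

*The field $D$ has a rational first integral exactly in Cases 1, 2 and 7, and in Case 3 when the denominator is not 6.*

We integrate Cases 1–6 now and Cases 7 and 8 in Section 3.4. Sections 4 and 5 prove completeness.

**Case 1.** With $\Phi=u^2-F/N$, the curves $P_1=v+(q+1)\Phi$ and $P_2=v+(q+\frac12)\Phi$ have cofactors $-(2q+1)u$ and $-(2q+2)u$. Hence $P_1^{2q+2}/P_2^{2q+1}$ is a first integral.

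**Case 2.** The curves $P_1=v+(q+1)u^2-u$ and $P_2=v+(q+\frac12)u^2-u$ have cofactors $2-(2q+1)u$ and $2-(2q+2)u$. For $s=u/\sqrt{P_2}$ we have $P_1/P_2=1+s^2/2$ and $Ds=P_1/\sqrt{P_2}$. Therefore

$$J=P_1^{q+1}P_2^{-q-1/2}-\int_0^s(1+z^2/2)^q\,dz$$

is a first integral, and $J^2$ is rational. Cases 1 and 2 occur in [6].

**Case 3.** Let $\mathcal C$ be the family with these coefficients and arbitrary complex $b=36\rho^2-1$. Here $f=7u-5b$ and $g=6u((u-b)^2-4u)$. The birational transformation $\zeta=v/u+2(u-b)$, $s=\zeta^2/(16u)$ gives the Riccati equation

$$3(1-s)\frac{d\zeta}{ds}=b+\Big(\frac3{2s}-1\Big)\zeta-\frac{\zeta^2}{16s}.$$

The substitution $\zeta=48s(1-s)\phi'/\phi$ turns this into

$$s(1-s)\phi''+\Big(\frac12-\frac{5s}3\Big)\phi'-\frac{b}{144(1-s)}\phi=0,$$

a Riemann equation with exponent differences $\frac12,\rho,\frac23$.

A Riccati equation has a Liouvillian first integral exactly when its linear equation has Liouvillian solutions [14]. By Kimura's theorem [15] this happens exactly when some sum $\frac12\pm\rho\pm\frac23$ is an odd integer or the differences belong to Schwarz's list.

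The first alternative means that $\rho$ has denominator 6, and the projective monodromy is then infinite. The second means denominator 2, 3, 4 or 5. The projective monodromy is then finite, so there is a rational first integral. The Theorem therefore holds within $\mathcal C$. This family contains Chazy XI and XII. It also contains the third case of [1], with $36\rho^2=(B+11)/(B-1)$.

**Case 4.** These are Chazy IV, V and VI. For every $e\ne3$ the system

$$f=7u-12,\qquad g=6u(u-2)(u-e)\tag{2.2}$$

has the invariant curve $P=(v+2u(u-3))^2-4(e-3)u^2(u-3)$, with cofactor $-6(u-2)$. For $e=4,6,12$ it also has, respectively,

$$\tilde P=v+2(u-2)(u-4),\quad v+\tfrac32(u-2)(u-6),\quad (v+2(u-12)(u+6))^2-32(u-12)^2(u+6),$$

with cofactor $-du$, where $d=3,4,6$. Thus $V=P\tilde P^{1/d}$.

**Case 5.** These are Chazy IX and the two equations Chazy X. They have polynomial first integrals $y^dP(u,v)$ with $d=10$ and $d=12$ respectively, written out in [4]. Thus $V=P^{7/d}$.

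**Case 6.** Here $f=11u-8$ and $g=3u(u-1)(5u-4)$. The polynomials

$$w=2v+5u^2-4u,\qquad P=(w+u^2)^3-4w\big((3u-2)w+u^3\big)$$

satisfy $Dw=-6(u-1)w$ and $DP=(12-15u)P$. Thus $V=w^{-2/3}P$.

**Remark.** The second-order equation $y''+(k_1y+k_2)y'+k_3y^3+k_4y^2+k_5y=0$ of [1] rescales to $D$ whenever $k_1^2/k_3=8+1/N$. The Theorem classifies these equations too.

## 3 Invariant curves and singular points of the reduced equation

### 3.1 Weights

Give $y,y',y''$ the weights $1,q+1,2q+1$. Equation (1.1) is a polynomial vector field $X$ on $\mathbb C^3$ which raises weights by $q$. It defines a foliation $\mathcal F$ on the orbifold $W=\mathbb P(1,q+1,2q+1)$, whose chart $y\ne0$ is the $(u,v)$-plane. Along $y=0$ the field $X$ is independent of the Euler field. Hence $\mathcal F$ is regular there, and its singular points are the points $(u_i,0)$ with $g(u_i)=0$. The curve $y=0$ is not invariant.

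The *weight* of an invariant curve $P$ is the least $d$ for which $y^dP$ is a polynomial in $y,y',y''$. Its cofactor for $X$ is $y^q(du+K)$, a polynomial of weight $q$. Therefore

$$K=-du+\text{constant}.$$

One leaf passes through each of the points $(0:1:0)$ and $(0:0:1)$. The first is transverse to $y=0$ and the second is simply tangent to it. Restricting $y^dP$ to $y=0$ gives

$$d=Nj+(2q+1)\epsilon+(2q+2)\epsilon',\qquad j\ge0,\quad \epsilon,\epsilon'\in\{0,1\},\tag{3.1}$$

where $\epsilon,\epsilon'$ record whether $P$ passes through these two points. At most one curve has $\epsilon=1$, and at most one has $\epsilon'=1$. Note that $d>M$ implies $d\ge N$.

### 3.2 Curves of weight at most $M$

Comparing the highest powers of $v$ in $DP=KP$ shows that $P$ may be taken monic in $v$. Its degree in $v$ is at most $d/(2q+1)$. If $d\le M$, this degree is 1 or 2.

If $P=v-Q(u)$, then $K=-f-Q'$ and $g=QK$. So $Q$ is quadratic and $d$ is $2q+1$ or $2q+2$. We call $P$ a *parabola*.

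If $P=(v+U)^2-w(u)$, invariance of both branches gives, as in [16],

$$K=-Uw'/w,\qquad f=U'-K/2,\qquad g=-K(U^2-w)/(2U).$$

So $U$ is quadratic and vanishes at every root of $w$. Hence $w$, which is not a square, has at most two distinct roots. By (3.1) either $d=M$, or $q=1$ and $d=6$. The leading coefficients give $\deg w=4$ and $\deg w=3$ respectively. After a translation there are three possibilities.

- $d=M$ and $w\propto u^3(u-u_*)$ with $u_*\neq0$. The curve has a cusp, and $K$ divides $g$.
- $q=1$ and $w\propto u^3$. The equation belongs to $\mathcal C$.
- $q=1$ and $w\propto u^2(u-u_*)$ with $u_*\ne0$. After scaling, we have (2.2) and its curve $P$, which we call *nodal*.

*Two parabolas occur only in Cases 1 and 2.* Indeed, they have different weights, so $\Delta=Q_1-Q_2$ is quadratic, and $Q_1K_1=Q_2K_2$ gives $\Delta K_1=Q_2\Delta'$. If $\Delta$ has simple roots, both $Q_i$ are multiples of $\Delta$, which is Case 1. If $\Delta$ has a double root at $0$, both $Q_i$ vanish there with the same slope. This is Case 1 or 2 according as the slope is zero or not.

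### 3.3 Singular points

The eigenvalues at $u_i$ satisfy $\mu+\mu'=-f(u_i)$ and $\mu\mu'=g'(u_i)$. The linear part is never scalar. At a simple root define the *index* $\beta_i=f(u_i)^2/g'(u_i)$. If all roots are simple, the residue theorem gives

$$\sum\beta_i=8+\frac1N,\qquad \sum\frac{K(u_i)^2}{g'(u_i)}=\frac{d^2}N .\tag{3.2}$$

A *dicritical node* is a point at which $D=\lambda(l\xi\partial_\xi+k\eta\partial_\eta)$ in local coordinates, with $k>l\ge1$ coprime integers. By Poincaré's theorem, every point with eigenvalue ratio $k/l$ and $l>1$ is of this kind. Its index is $(k+l)^2/(kl)>4$, so there are at most two dicritical nodes.

The invariant branches at such a node are $\xi=0$, $\eta=0$ and $\eta^l=\text{const}\cdot\xi^k$. If $\xi,\eta$ have weights $l,k$, an invariant curve has weighted order and cofactor

$$\nu=jkl+\varepsilon k+\varepsilon'l,\qquad K(u_i)=\nu\lambda,\qquad j\ge0,\quad\varepsilon,\varepsilon'\in\{0,1\}.\tag{3.3}$$

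At every other non-nilpotent singular point there are at most two invariant branches, smooth and transverse. Each contributes its transverse eigenvalue to $K(u_i)$. For a given branch we write $\mu$ for the transverse eigenvalue and $\mu'$ for the tangent one. If $V=\xi^a\eta^{a'}\cdot$unit, then, referring to the branch $\xi=0$,

$$(1-a)\mu+(1-a')\mu'=0.\tag{3.4}$$

**Lemma 1.** *Suppose $f(u_i)=0$.*

*(a) If $g'(u_i)\neq0$ and there is a local inverse integrating factor $(\xi\eta)^a\cdot$unit with $a\ne2$, we are in Case 1.*

*(b) If $g'(u_i)=0$ and there is an invariant curve, we are in Case 1 or in $\mathcal C$.*

*Proof.* Take $u_i=0$ and $g=Nu^3+g_2u^2+g_1u$. If $g_2=0$ we have Case 1, so let $g_2\ne0$.

(a) The first focal value is a nonzero multiple of $g_2$. The normal form is therefore $\mu(\xi\partial_\xi-\eta\partial_\eta)+\xi\eta(\alpha\xi\partial_\xi+\alpha'\eta\partial_\eta)+\cdots$ with $\alpha+\alpha'\ne0$. The coefficient of $\xi\eta$ in $D\log V=\operatorname{div}D$ gives $a=2$, a contradiction.

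(b) The linear part is nilpotent, so $K=-du$. Give $u,v$ the degrees $2,3$. As $DP$ has no term of degree 2, we have $P(0,0)=0$. So $P$ contains the only separatrix, a cusp, and $P\propto v^2/2+g_2u^3/3+\alpha u^2v+\cdots$. The terms of degree 8 in $DP=KP$ give $2\alpha-M=-d/2$ and $\alpha=d/3$. Hence $d=6M/7<M$, and Section 3.2 places the equation in $\mathcal C$. ∎

Let $g$ have simple roots. A parabola or nodal curve then passes through two singular points $u_1,u_2$ and misses the third, $u_0$, which is the root of $K$. For a parabola put

$$(c,c^*)=\Big(2-\frac1{q+1},\ 2+\frac2{2q+1}\Big)\quad\text{if } d=2q+1,$$

and interchange the two values if $d=2q+2$. In both cases $c=d^2/N$.

**Lemma 2.** *Suppose that such a curve has a single branch at $u_2$, with $\mu/\mu'=-t$. Then $q$, $d$ and $t$ determine the equation up to equivalence. For a nodal curve*

$$\beta_1=6+t,\qquad\beta_0=\tfrac16+\tfrac1t .$$

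*For a parabola, $\mu/\mu'$ at $u_1$ equals $r=c+t$, and*

$$\beta_0=c^*+\tfrac1t-\tfrac1r .$$

*Proof.* The formulas follow from (3.2) and $\beta_2=2-t-1/t$. For uniqueness, a nodal curve has $\beta_1=12/e$, and a parabola has $r=K(u_1)/Q'(u_1)=c(u_1-u_0)/(u_1-u_2)$. ∎

**Lemma 3.** *For given $q$, three nonzero indices belong to at most two inequivalent equations, and to at most one if two of them are equal. If $q=1$, $g$ has simple roots and some index is $25/6$, the equation belongs to $\mathcal C$.*

*Proof.* The point $(z_1:z_2:z_3)$, where $z_i=1/f(u_i)$, determines the equation. By the residue theorem $\sum\beta_iz_i=\sum\beta_iz_i^2=0$. A line meets a smooth conic in at most two points. If $\beta_1=\beta_2$, these points are exchanged by $z_1\leftrightarrow z_2$, because $z_1\neq z_2$.

For the last statement, place the singular point at $0$. Then $f=7u-5b$ and $g=6u((u-b)^2-\alpha u)$ with $\alpha\ne0$, and scaling makes $\alpha=4$. ∎

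Direct substitution gives the following indices.

| Equation | Indices |
|---|---|
| Case 4 | $(3,-\frac16,\frac{16}3)$, $(2,-\frac1{12},\frac{25}4)$, $(1,-\frac1{30},\frac{36}5)$ |
| Chazy IX | $(\frac{49}{10},\frac{49}{10},-\frac{49}{30})$ |
| Chazy X | $(\frac{49}{10},\frac{49}{12},-\frac{49}{60})$ |
| Case 6 | $(3,-\frac4{15},\frac{16}3)$ |
| Case 7 | $(\frac{25}6,\frac{25}6,-\frac4{15})$ |
| Case 8 | $(\frac{25}6,\frac{25}6,-\frac{25}{84})$ |

The two equations Chazy X are inequivalent. They have $A=0$, and their nodes of indices $49/12$ and $49/10$ lie at $-1$ and $(3\pm\sqrt3)/2$.

### 3.4 Removal of the dicritical nodes, and Cases 7 and 8

Let $Z\to W$ be the blow-up of each dicritical node with weights $(l_i,k_i)$. The exceptional curves $E_i$ are transverse to $\mathcal F$. Let $H$ be the class of weight 1. Then $H$ and the $E_i$ form an orthogonal basis of $H^2(Z,\mathbb R)$, with $H^2=1/N$ and $E_i^2=-1/(k_il_i)$. A curve of weight $d$ and orders $\nu_i$ has class $dH-\sum\nu_iE_i$. The canonical and normal classes of $\mathcal F$ are

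$$\mathcal K=qH-\sum E_i,\qquad\mathcal N=MH-\sum(k_i+l_i)E_i .$$

We use two standard results [17, Chapters 2 and 7].

- *Tangency inequality.* A non-invariant irreducible curve satisfies $\mathcal K\cdot C+C^2\ge0$.
- *Miyaoka's theorem.* If $\mathcal K$ is not pseudo-effective, the leaves are rational curves, so there is a rational first integral.

Suppose an irreducible curve has $\mathcal K\cdot C<0$. If $C^2\ge0$, then $C$ is nef and Miyaoka's theorem applies. If $C^2<0$, then $C$ is invariant.

**Case 7.** Here $f=11u-78$ and $g=5u(u+27)(3u-169)$. The nodes $u=-27$ and $u=169/3$ have eigenvalues $(150,225)$ and $(-650/3,-325)$. The curve $v=-\frac35(u+27)(3u-169)$ has weight 6 and passes through them with slopes $150$ and $-150$. Its class is therefore $C=6H-3E_1-2E_2$. We find $C^2=7/30$ and $\mathcal K\cdot C=-1/30$, so there is a rational first integral.

**Case 8.** Here $f=15u-65$ and $g=28u(u^2-18u-507)$. The points $u_\pm=9\pm14\sqrt3$ are nodes of ratio $3/2$, so $\mathcal K^2=9/28-1/3<0$. Hence some irreducible curve has $\mathcal K\cdot C<0$, and in either alternative an invariant curve $P$ exists.

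The eigenvalues at $u=0$ are $156$ and $-91$. So $K(0)$ is an integer, and $K$ has rational coefficients. By (3.3), $K(u_\pm)=-\nu_\pm f(u_\pm)/5$. Conjugating $\sqrt3$ gives $\nu_+=\nu_-=\nu$. Thus $K=-\nu f/5$, and $V=P^{5/\nu}$.

## 4 Equations with a rational first integral

Assume that $D$ has a rational first integral and that the equation is not in Case 1, Case 2 or $\mathcal C$. We show that it is Case 7.

### 4.1 The fibration

A saddle-node admits no meromorphic first integral, so by Lemma 1(b) the roots of $g$ are simple. Each singular point is a dicritical node or a linearisable saddle.

Choose a first integral whose general level curve is irreducible, of weight $d$. That curve misses $(0:1:0)$ and $(0:0:1)$, so $N\mid d$. Its cofactor has degree one and vanishes at every saddle. Hence there are exactly one saddle and two nodes.

The first integral defines a fibration $Z\to\mathbb P^1$ with fibre class $T$. By Lemma 1(a) the eigenvalue ratio at the saddle is not $-1$. The fibre through it is therefore $m_1C_1+m_2C_2$ with $m_1\ne m_2$, $C_1\cdot C_2=1$ and $C_1^2=-m_2/m_1$. Every other fibre has irreducible support, since components can meet only at a singular point.

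Let $p_j$ be the multiplicities of these other fibres, and put $\sigma=\sum(1-1/p_j)-1$. The normal class of a fibration is $2T$ minus the ramification divisor. This gives

$$C_1+C_2=\mathcal N+\sigma T,\qquad d_1+d_2=M+\sigma d,\tag{4.1}$$

where $d_1\le d_2$ are the weights of $C_1,C_2$. If $\sigma\le0$, both curves are parabolas, which is excluded. So either $\sigma\ge1/4$, or $\sigma=1/6$ and the $p_j>1$ are exactly 2 and 3.

**Lemma 4** (compare [10]). *Let $C\subset Z$ be an irreducible non-invariant curve which misses the saddle, and let $n=T\cdot C$. Then*

$$(C\cdot C_1)(C\cdot C_2)\le n\,\mathcal K\cdot C+C^2 .$$

*Proof.* Make a Galois base change of degree $\Delta$ which splits $C$ into sections $S_1,\dots,S_n$, and normalise. The cover of $Z$ is branched only along fibres, so $\mathcal K$ pulls back to the canonical class of the lifted foliation. The tangency inequality for each $S_i$ gives

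$$-\sum_{i,j}(S_i-S_j)^2=2\Big(\sum S_i\Big)^2-2n\sum S_i^2\le2\Delta\,(C^2+n\,\mathcal K\cdot C).$$

Let $h$ be the ramification index over the reducible fibre. In each of the $\Delta/h$ fibres above it, let $\Phi$ be the part lying over $C_1$. Then $\Phi^2=-m_1m_2/h$. Exactly $m_1C\cdot C_1$ sections have $S_i\cdot\Phi=1$, and the other $m_2C\cdot C_2$ have $S_i\cdot\Phi=0$.

The divisors $\Phi$ are mutually orthogonal. By the Hodge index theorem, the intersection form is negative semidefinite on the orthogonal complement of a fibre. Hence

$$-(S_i-S_j)^2\ge\frac h{m_1m_2}\sum_\Phi\big((S_i-S_j)\cdot\Phi\big)^2 .$$

The right side summed over $i,j$ is $2\Delta(C\cdot C_1)(C\cdot C_2)$. ∎

### 4.2 The case $d_1\le M$

Suppose $d_1=M$. The cusp of $C_1$ lies at a node with $kl=\nu=6$. Since the cofactor divides $g$, it vanishes at the other node, which $C_1$ therefore misses. Then $C_1^2=M^2/N-6>0$, which is false.

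So $C_1$ is a parabola or nodal, and Lemma 2 applies with $t=m_2/m_1$. At the node $u_1$ the curve has $\nu=k+l$ if it is nodal. If it is a parabola, then $r>1$, so $r=k/l$ and $\nu=k$. Put $n=T\cdot E_1$. By (4.1),

$$C_1\cdot E_1=\frac\nu{kl},\qquad C_2\cdot E_1=\sigma n+\frac{k+l-\nu}{kl}.$$

Lemma 4 for $C=E_1$ now gives $\nu\sigma n\le n-1$. Thus $\nu\sigma<1$ and $\nu\le5$.

The point $u_0$ is also a dicritical node. So $\beta_0>4$, and both $\beta_0$ and $\beta_0-4$ have square numerators in lowest terms.

*Nodal curve.* From $\beta_1>6$ and $k+l\le5$ we get $(k,l)=(4,1)$ and $t=1/4$. Then $\beta_0=25/6$, which Lemma 3 excludes.

*Parabola of weight $2q+1$.* From $\beta_0>4$ we get $t<3/4$, so $r\in\{5/3,\,2,\,5/2\}$.

- If $r=5/3$, then $q=1$ and $\beta_0-4=61/15$, which is impossible.
- If $r=2$, Lemma 2 gives Case 2.
- If $r=5/2$, then $t=\frac12+\frac1{q+1}$. So $q\ge4$ and $\beta_0<c^*+8/5<4$, which is impossible.

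*Parabola of weight $2q+2$.* Now $t<1/2$, so $r\in\{5/2,\,3\}$.

- If $r=3$, then $q=1$ and $\beta_0=25/6$, which is excluded.
- If $r=5/2$, then $\sigma=1/6$ and $t=(2q-3)/(4q+2)$ in lowest terms. The identity $n=m_1C_1\cdot E_1+m_2C_2\cdot E_1$ becomes $5n(6-m_2)=15m_1+6m_2$, so $m_2=5$. Hence $2q-3$ divides 5, and $q=2$ or $4$. This gives $\beta_0=169/15$ or $\beta_0=5$, and both are impossible.

### 4.3 The case $d_1>M$

Apply Lemma 4 to a general very ample curve of $W$. This gives $d_1d_2\le qd+N$. By (4.1), $d\le6(d_1+d_2-M)$, and hence

$$(d_1-6q)(d_2-6q)\le(q-1)(14q-1).$$

For $q=1$ this contradicts $d_1>7$. For $q\ge3$ it contradicts $d_1-6q\ge N-6q=(q-1)(2q-1)$.

For $q=2$, (3.1) leaves $d_1=15$ and $d_2\in\{15,20,21\}$. In each case

$$\sigma\le\frac{2(d_1+d_2-11)}{d_1d_2-15}<\frac14 .$$

So $\sigma=1/6$ and $d=114,\,144,\,150$ respectively. Since $15\mid d$, we have $d_2=21$. Then $15m_1+21m_2=150$ gives $(m_1,m_2)=(3,5)$.

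The saddle has index $-4/15$, and (3.2) gives $\sum(k_i-l_i)^2/(k_il_i)=1/3$. Near a node the first integral is a function of $\eta^l/\xi^k$. So $k$ and $l$ divide multiplicities of fibre components, and lie in $\{1,2,3,5\}$. The only solution is $(k_i,l_i)=(3,2)$ at both nodes. By Lemma 3 this is Case 7.

When their roots are simple, Case 1, Case 2 and $\mathcal C$ have an index $0$, $9/2$ and $25/6$ respectively. The table of indices therefore shows that Cases 4, 5, 6 and 8 have no rational first integral.

## 5 Equations without a rational first integral

Assume that the equation is integrable, has no rational first integral, and is not in Case 1, Case 2 or $\mathcal C$. We show that it is in Case 4, 5, 6 or 8. Put $\omega=v\,dv+(fv+g)\,du$. The form $y^M\omega$ is polynomial on $\mathbb C^3$ and defines $\mathcal F$.

### 5.1 Reduction to an algebraic integrating factor

For $V$ in (2.1), we have $X\log(y^MV)=Ay^q$. Since $y=0$ is not invariant, $R$ has no pole there and

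$$\sum a_jd_j=M.\tag{5.1}$$

It follows that $DR$ is a constant $\kappa$, and $R$ is constant if $\kappa=0$. By (5.1) an invariant curve exists, so Lemma 1(b) excludes nilpotent points.

*There is a dicritical node.* Suppose not. Then any finite union of invariant curves has only normal crossings. If its weight is $d$, dividing $y^M\omega$ by its equation gives a logarithmic form with values in $\mathcal O(M-d)$. The residue on a component is a nonzero holomorphic section, so $d\le M$ (compare [18]). By Section 3.2 there is just one invariant curve $P$, a parabola or nodal. Let $u_0$ be the root of its cofactor.

If $\kappa=0$, then $f\propto K$. This is false for a nodal curve, and it gives Case 1 for a parabola.

If $\kappa\ne0$, then $R$ is not holomorphic at any singular point, so $P(u_0,0)=0$.

- For a parabola, a double root of $Q$ gives Case 1. Otherwise the other root of $Q$ has eigenvalue ratio $c$. As $c>1$ is not an integer, that point is a dicritical node.
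- For a nodal curve, $e=2$. The origin then has eigenvalue ratio $2+\sqrt3$ and is linearisable. In linearising coordinates $R$ is a Laurent series, and $DR$ has no constant term.

Each possibility is a contradiction.

On a general branch through a dicritical node $u_1$ we have $D=\lambda s\,d/ds$. A meromorphic solution of $DR=\kappa$ on this branch requires $\kappa=0$. So we may take $R=0$.

Every cofactor equals $-d(u-u_1)+\nu\lambda$. A rational relation among the pairs $(d,\nu)$ of distinct curves would give a rational first integral. Hence there are at most two invariant curves. Their exponents $a_j$ are rational, because they solve (5.1) together with

$$\sum a_j\nu_j=k+l.\tag{5.2}$$

*The roots of $g$ are simple.* Otherwise there is a saddle-node, formally a unit times $\xi^2\partial_\xi+\eta(1+\alpha\xi)\partial_\eta$. Write $V=\xi^a\eta^{a'}\cdot$unit. Restricting the equation for $V$ to $\eta=0$, modulo $\xi^2$, gives $a=2$ and $a'=1$. Then (5.1) reads $M=2d_1+d_2$, which is impossible since $d_j\ge2q+1$.

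### 5.2 Reduction to a closed form on a cyclic cover

Put $\theta_j=1-a_j$, and let $n$ be the least common denominator of the $\theta_j$. Call $P_j$ *branched* if $\theta_j\notin\mathbb Z$. If only one curve is branched, (5.1) shows that $n$ divides its weight.

Let $Y$ be the normalisation of $Z$ in the field $\mathbb C(u,v,V)$. It is a cyclic cover of degree $n$ with only quotient singularities, so Hodge theory applies to it [19, 20]. The form $\Omega=\omega/V$ is closed on $Y$. By (5.1) and (5.2) it has no pole over $y=0$ or over any $E_i$. Along $P_j$ it behaves like $P_j^{\theta_j}\,dP_j/P_j$.

Let $Y^\circ=Y$ if $\Omega$ has no residues. Otherwise let $Y^\circ$ be the complement of the poles of $\Omega$. A form or cohomology class has *type $s$* if it transforms under the deck group like $V^{-s}$.

Let $\mathcal H\subset H^1(Y^\circ,\mathbb C)$ be the sum of the eigenspaces of types prime to $n$. It is defined over $\mathbb Q$. Let $L\subset\mathcal H$ be the subspace represented by logarithmic forms. These forms are closed, they are holomorphic if $Y^\circ=Y$, and $\mathcal H=L+\bar L$. Braces below denote fractional parts.

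**Lemma 5.**

*(a) For each $s$ prime to $n$, the space $L$ contains a nonzero form of type $s$ or $-s$. If $\Omega$ has a nonzero residue, both types occur.*

*(b) $L$ contains an eigenform which is not a constant multiple of $\Omega$.*

*(c) If $\Omega'\in L$ has type $s$ and is not a constant multiple of $\Omega$, then $\Omega\wedge\Omega'\ne0$,*

$$\sum_j\{s\theta_j\}\,d_j\le q,\tag{5.3}$$

*and every dicritical node lies on a branched curve.*

*Proof.* A nonconstant rational first integral on $Y$ would give one for $D$. So $\Omega$ is not exact, and its class is a nonzero element of type 1.

(a) By Galois conjugation every eigenspace of $\mathcal H$ is nonzero. Now use $\mathcal H=L+\bar L$. For the second assertion, residues define a quotient of $\mathcal H$ over $\mathbb Q$ onto which $L$ maps. The same conjugation applies to this quotient.

(b) Otherwise $L=\mathbb C\Omega$. If $\Omega$ is holomorphic, then $\dim\mathcal H=2$ and its periods form a lattice. If it has residues, then $\dim\mathcal H=1$ and its periods form a cyclic group. An elliptic or exponential function of $\int\Omega$ is then a rational first integral on $Y$.

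(c) If $\Omega\wedge\Omega'=0$, the ratio of these closed forms is a first integral. Hence $\Omega'(X)\ne0$. Since $\Omega'$ is logarithmic and the $P_j$ are invariant,

$$\Omega'(X)=S\prod_j(y^{d_j}P_j)^{\{s\theta_j\}}$$

with $S$ a polynomial on $\mathbb C^3$. The left side has weight $q$, which gives (5.3). Also $S$ has weight at most $q$, so it is a constant times a power of $y$.

Finally, $D$ vanishes along $E_i$, where $\Omega'$ has no pole. So the product vanishes at each dicritical node. ∎

In particular, at least one curve is branched.

**Lemma 6.** *Consider holomorphic eigenforms of types prime to $n$.*

*(a) If only one curve is branched, and it is a parabola or nodal, all such forms vanish.*

*(b) If two curves are branched, the wedge product of any two such forms vanishes.*

*Proof.* For such a form $\Omega'\neq0$, the class of $i\Omega'\wedge\bar\Omega'$ is invariant under the deck group. It is therefore a nonzero element of $H^2(Z,\mathbb R)$, and its square is zero. It is orthogonal to each branched curve, because the inertia group forces $\Omega'$ to restrict to zero there.

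In (a), the cover of each $E_i$ is branched at no more than two points, so it consists of rational curves. The class is then orthogonal to every $E_i$ as well. These curves and the branched curve span $H^2(Z,\mathbb R)$, a contradiction.

In (b), the two curves have independent classes, since their pairs $(d,\nu)$ are independent. As $\dim H^2(Z,\mathbb R)\le3$, the classes of any two forms $\Omega',\Omega''$ are proportional. Their product is then zero, and it is a nonzero multiple of $\|\Omega'\wedge\Omega''\|^2$. ∎

We now distinguish three possibilities for $\Omega$.

### 5.3 A form with poles but no residues

The forms in $L$ are holomorphic, so none of the nonzero ones is a multiple of $\Omega$. Let $\|\cdot\|$ denote distance to the nearest integer. By Lemma 5,

$$\sum_j\|s\theta_j\|\,d_j\le q\qquad\text{for every } s \text{ prime to } n .$$

For a branched curve the maximum of $\|s\theta_j\|$ is $1/6$ if $\theta_j$ has denominator 6, and is at least $1/4$ otherwise.

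A branched curve of weight $d\ge M$ therefore has denominator 6 and $d\le6q$. This forces $d=M$ and $q\ge2$. By (3.1) any other curve has weight at least $N>6q$, so it is not branched. Then $6\mid M$, which is false.

So every branched curve is a parabola or nodal. By Lemma 6(a) there are two, and they are not both parabolas. Hence $q=1$ and one of them has weight 6. For a suitable $s$ this curve contributes at least 1 to the sum, while the other contributes a positive amount. This possibility does not occur.

### 5.4 A holomorphic form

By Lemmas 5 and 6(b), exactly one curve $P$ is branched. Let its weight be $d$ and its exponent $a=m/n=1-\theta<1$. If there is a second curve, its exponent is an integer at most 0. Writing $d=nd'$, we obtain from (5.1)

$$md'=M\qquad\text{or}\qquad md'\ge M+2q+1.\tag{5.4}$$

So $0<\theta<1$, $d>M$ and $d\ge N\ge6q$. Lemma 5 gives $d'\le q$, hence $n\ge6$. It also shows that every reduced fraction with denominator $n$ in the interval $(\frac16,\frac56)$ equals $\theta$ or $1-\theta$.

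Thus at most one integer in $(n/6,n/2)$ is prime to $n$. Two such integers are:

- $(n-1)/2$ and the integer among $(n\pm1)/4$, for odd $n\ge7$;
- $n/2-2$ and $n/2-4$, for $n\equiv2\pmod4$ and $n\ge14$;
- $n/2-1$ and the odd one of $n/4+1$, $n/4+2$, for $4\mid n$ and $n\ge16$.

So $n\in\{6,8,10,12\}$, and $N\le d\le nq$ gives $q\le4$. The value $n=6$ forces $q=1$ and $d=6<M$. The value $q=4$ forces $d=48$, which is not of the form (3.1).

For $n=8,10,12$ we have $m\in\{3,5\},\{3,7\},\{5,7\}$ respectively. Since $q\le3$, we get $md'\le7q<M+2q+1$. So $md'=M$ by (5.4), and $V=P^{m/n}$. With $d'\le q$ and $N\le nq$, this leaves

$$(q,n,m)=(1,10,7),\quad(1,12,7),\quad(3,12,5).$$

At a non-dicritical point, (3.4) and Lemma 1(a) show that $P$ has exactly one branch. The index there is $-m^2/(n(n-m))$.

At a dicritical node, $m\nu=n(k+l)$ by (5.2). So $m\mid k+l$. Reducing (3.3) modulo $k$ and modulo $l$ shows that each of $k,l$ divides $n$ or $n-m$. The possibilities are as follows.

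| $(q,n,m)$ | Possible $(k,l)$ | Non-dicritical index | Only solution of (3.2) |
|---|---|---|---|
| $(1,10,7)$ | $(5,2)$ | $-49/30$ | nodes $(5,2)$, $(5,2)$ |
| $(1,12,7)$ | $(6,1),(5,2),(4,3)$ | $-49/60$ | nodes $(5,2)$, $(4,3)$ |
| $(3,12,5)$ | $(4,1),(3,2),(7,3)$ | $-25/84$ | nodes $(3,2)$, $(3,2)$ |

By Lemma 3 these are Chazy IX, the two equations Chazy X, and Case 8.

### 5.5 A form with residues

An eigenform of type prime to $n$ has no residue over a branched curve. So the residue lies over an unbranched curve $P'$, and the other curve $P$ is branched. Write $d$ and $\theta$ for the weight and the number $\theta_j$ of $P$.

Since $d>2q$, (5.3) fails whenever $\{s\theta\}\ge1/2$. By Lemma 5(b), $n\ne2$. By Lemma 5(a), every type with $\{s\theta\}>1/2$ must be represented in $L$ by $\Omega$ itself. Hence $n\in\{3,4,6\}$ and $\Omega$ is logarithmic, so that

$$V=P^{1-\theta}P',\qquad\theta=j+1-1/n,\quad j\ge0 .$$

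The type $-1$ gives $d\le nq$. As $n\mid d$, the curve $P$ is either a parabola, or nodal with $n=6$.

The singular point $u_0$ off $P$ is not dicritical, by Lemma 5(c). By (3.4) and Lemma 1(a), $P'$ has two branches there and $\mu+\mu'\ne0$. The residues of $\Omega$ on the two branches have ratio $-\mu/\mu'$. The deck group permutes the curves over $P'$ transitively, so this ratio is an $n$th root of unity $\zeta$. We have $\zeta\ne1$ because $\mu+\mu'\ne0$, and $\zeta\ne-1$ because the linear part is not scalar. Therefore

$$\beta_0=2-\zeta-\zeta^{-1}=\begin{cases}3,&n=3,\\2,&n=4,\\1\text{ or }3,&n=6.\end{cases}$$

By (3.2) there is now only one dicritical node, $u_1$. At the remaining point $u_2$, (3.4) and Lemma 1(a) show that $P$ has one branch and $P'$ has none. So Lemma 2 applies with $t=1/\theta$.

*Nodal curve.* Here $\beta_0=\frac16+\theta=j+1$. The value $j=2$ gives $\beta_1=108/17$, which is not the index of a dicritical node. So $j=0$, and we have Case 4 with $e=12$.

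For a parabola, Lemma 2 gives

$$\beta_0-c^*=\varphi:=\frac{c\theta^2}{c\theta+1}.$$

The function $\varphi$ increases with $c$ and with $\theta$, and $\theta-1/c<\varphi<\theta$.

*Parabola of weight $2q+1$.* Here $n=3$, so $\varphi=(2q-1)/(2q+1)$. If $\theta\ge5/3$, then $\varphi\ge25/21>1$. So $\theta=2/3$, and the equation becomes $(q-1)(26q+19)=0$. This is Case 4 with $e=4$.

*Parabola of weight $2q+2$.* Here $c>2$ and $\varphi=\beta_0-2+1/(q+1)$, so $\beta_0\ne1$.

- If $\beta_0=2$, then $\theta\ge3/4$ and $\varphi>9/20$. Hence $q=1$ and $\theta=3/4$. This is Case 4 with $e=6$.
- If $\beta_0=3$, then $1<\theta<2$, so $\theta=11/6$ or $\theta=5/3$. The first gives $37q^2-q-29=0$, which has no integer root. The second gives $(q-2)(22q+19)=0$. This is Case 6.

Each identification follows from the uniqueness in Lemma 2, applied to the curve $\tilde P$ of Case 4 or the curve $w$ of Case 6. This completes the proof of the Theorem. ∎

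## 6 Conclusion

We have determined every equation (1.1) with positive integer exponent whose Abel reduction has a Liouvillian first integral, and every one whose reduction has a rational first integral. Only the two classical cases exist for all $q$, and the exceptional cases stop at $q=3$. The same list classifies the cubic Liénard equations with linear damping at the resonances $1/(q+1)$, which the classification in [8] leaves open.

The substitution $q\mapsto-\frac32-q$ preserves $N$ and changes the sign of $M$. After reversing $\tau$, the result therefore also covers $q=-\frac52,-\frac72,\dots$. Other non-integer exponents are not treated here.
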